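\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\D{\mathcal D}
\def\d{{\rm d}}
\def\bfv{{\bf v}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\vol{vol}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Lagrangian self-expanders and the maximum principle]
{Uniqueness of Lagrangian self-expanders by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lotay and Neves that a zero-Maslov
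class Lagrangian self-expander asymptotic to two transverse planes is locally
unique in $\C^n$ and unique in $\C^2$. It is based on the maximum principle and
needs no deformation theory, compactness theorem or Floer theory.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $L$ of Euclidean space is a self-expander if the dilations
$L_t=\sqrt{2t}L$ move by mean curvature. Lagrangian self-expanders asymptotic to
two planes describe how Lagrangian mean curvature flow removes a transverse
double point \cite{BM}, so one wants to know whether the planes determine the
self-expander.

Examples with $\mathrm{SO}(n)$ symmetry were found by Anciaux \cite{Anciaux}.
Joyce, Lee and Tsui \cite{JLT} wrote down an example for every transverse pair
of Lagrangian planes whose angles add up to less than $\pi$.

Lotay and Neves \cite{LN} proved local uniqueness in $\C^n$ by developing a
Fredholm theory for the linearized equation. In $\C^2$ they obtained global
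uniqueness by proving a compactness theorem and deforming the planes to a
symmetric pair. Imagi, Joyce and Oliveira dos Santos \cite{IJO} later proved
global uniqueness for $n\geq3$ using Fukaya categories. For the related problem
of minimal submanifolds asymptotic to two planes, Li and Wang \cite{LW},
building on work of Lee \cite{Lee}, recently characterized Lawlor necks without
Floer theory.

Fix $n\geq2$ and two transverse Lagrangian planes $P_1,P_2\subset\C^n$.

\begin{dfn}\label{dfn}
In this paper an \emph{expander} is a smooth, connected, properly immersed,
zero-Maslov class Lagrangian $L\subset\C^n$ without boundary which satisfies
$H=z^\perp$, where $z$ is the position vector, and which is asymptotic to
$P_1+P_2$ in the sense that
$$\lim_{t\to0}\int_{\sqrt{2t}L}f\,\d\H^n=\int_{P_1}f\,\d\H^n+\int_{P_2}f\,\d\H^n
\quad\text{for all }f\in C_0^\infty(\C^n).$$
\end{dfn}

We reprove the two main theorems of \cite{LN}. The first is local uniqueness.

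\begin{thma}
Given an expander $L\subset\C^n$, there are $R_0>0$ and $\varepsilon>0$ such that
$L$ is the only expander which is $\varepsilon$-close to $L$ in $C^1$ in the
ball $B_{R_0}$.
\end{thma}

The proof applies the second derivative test to a generating function for the
two Lagrangians. The second theorem is global uniqueness for surfaces.

\begin{thmb}
If $n=2$ there is at most one expander, and it is the example of Joyce, Lee and
Tsui.
\end{thmb}

\begin{rmk}
In \cite{LN} both theorems assume that $P_1+P_2$ and $P_1-P_2$ are not
area-minimizing, and Theorem A assumes closeness in $C^2$. We need neither
assumption.
\end{rmk}

Here is the idea behind Theorem B. On the Joyce--Lee--Tsui example, the level
set $\{\theta=s\}$ of the Lagrangian angle is an ellipsoid in a Lagrangian
plane $P(s)$, which turns from one asymptotic plane to the other as $s$ varies.
Given any expander $L$, we evaluate at each point $z\in L$ a quadratic form
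which vanishes on $P_1$ and on $P(\theta(z))$. The resulting function is a
supersolution of a linear equation on $L$, and so it is nonnegative. The same
holds with $P_2$ in place of $P_1$. The sum of the two functions is minus a
weighted squared distance from $z$ to $P(\theta(z))$. Thus $z\in P(\theta(z))$,
and this identifies $L$.

The argument works in every dimension, provided that $\theta$ has the same range
on $L$ as on the example. For $n=2$ we verify this with the divergence theorem
and a count of intersection points. For $n\geq3$ we do not verify it, so we do
not reprove the theorem of \cite{IJO}.

The closest earlier work is \cite{LW}. Our Lemma \ref{trace}, and the idea of
using it to give a sign to the Laplacian of a quadratic form, appear there for
special Lagrangians. The lemma is in turn a form of a convexity theorem of Yuan
\cite{Yuan}. What we add is the dependence of the quadratic form on $\theta$,
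and the use of two opposite inequalities, which makes asymptotic expansions
unnecessary. Other debts are noted where they occur. Apart from textbook facts,
we use only Huisken's monotonicity formula, White's regularity theorem and the
formulae of \cite{JLT}.

\vskip0.1in
{\bf Organization:} Section \ref{basic} fixes notation and states the results
we quote.

Section \ref{ends} describes the two ends of an expander.

Section \ref{local} contains the proof of Theorem A.

Section \ref{angle} determines the range of the Lagrangian angle when $n=2$.

Section \ref{global} constructs the supersolution and proves Theorem B.

\section{Basic theory and notation}\label{basic}

Write $z=x+iy$ with $x,y\in\R^n$, let $J$ be multiplication by $i$, and set
$$\omega=\langle J\,\cdot\,,\cdot\rangle,\qquad
\lambda=\omega(z,\d z)=\sum_j(x_j\d y_j-y_j\d x_j),\qquad
\Omega=\d z_1\wedge\dots\wedge\d z_n.$$
Every Lagrangian plane has an orthonormal basis
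$e^{i\beta_1}f_1,\dots,e^{i\beta_n}f_n$, where $f_1,\dots,f_n$ is an orthonormal
basis of $\R^n$. Its \emph{angle} is $\sum_j\beta_j$ modulo $\pi$. In suitable
unitary coordinates we therefore have
\begin{equation}\label{planes}
P_1=\R^n,\qquad P_2=\diag(e^{i\phi_1},\dots,e^{i\phi_n})\,\R^n,\qquad
0<\phi_j<\pi.
\end{equation}
We set $\phi=\sum_j\phi_j$. Exchanging the planes replaces $\phi$ by
$n\pi-\phi$.

On a zero-Maslov class Lagrangian $L$, the angle of the tangent plane lifts to a
function $\theta:L\to\R$, and $H=J\nabla\theta$ \cite[Lemma 2.1]{TY}. We may add
any multiple of $\pi$ to $\theta$, and each choice orients $L$ through
$\Omega|_L=e^{i\theta}\vol_L$. On $L$ we use the operator
$$\D=\Delta+\langle z,\nabla\,\cdot\,\rangle.$$

\begin{lem}\label{identities}
On an expander, $z^\perp$ does not vanish identically, and
\begin{gather*}
\d\theta=-\lambda,\qquad \D\theta=0,\qquad \D z=z,\\
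\Div z^\top=n+|\nabla\theta|^2,\qquad \D(|z|^2+n)=2(|z|^2+n).
\end{gather*}
\end{lem}

\begin{proof}
If $z^\perp\equiv0$ then $L$ is a smooth connected cone, hence a single plane,
which Definition \ref{dfn} excludes. Next,
$\nabla\theta=-Jz^\perp=-(Jz)^\top$, which is the first identity. For an ambient
vector field $X$ we have
$\Div X^\top=\tr_{TL}DX+\langle X,H\rangle$. Taking $X=Jz$ gives
$\Delta\theta=-\langle z,\nabla\theta\rangle$, and taking $X=z$ gives the formula
for $\Div z^\top$. Finally $\D z=H+z^\top=z$, and so
$\D|z|^2=2|z|^2+2n$.
\end{proof}

\subsection*{Monotonicity and regularity}
Let $\Phi_{p,l}(z)=(4\pi l)^{-n/2}e^{-|z-p|^2/4l}$, and let $(M_t)$ be a smooth
proper $n$-dimensional mean curvature flow in $\C^n$. If $M_t$ has polynomial
area growth, locally uniformly in $t$, then Huisken's formula
\cite{Huisken,Ecker} says that for $t<t_0$
\begin{equation}\label{huisken}
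\frac{\d}{\d t}\int_{M_t}\Phi_{p,t_0-t}\,\d\H^n
=-\int_{M_t}\Big|H+\frac{(z-p)^\perp}{2(t_0-t)}\Big|^2\Phi_{p,t_0-t}\,\d\H^n.
\end{equation}

\begin{thm}[White {\cite[Theorem 3.1]{White}}]\label{white}
There are $\varepsilon_0,C_0>0$, depending only on $n$, with the following
property. If $\int_{M_t}\Phi_{p,l}\,\d\H^n\leq1+\varepsilon_0$ for all
$p\in B_1(p_0)$ and $t,l\in(0,1)$, then the second fundamental form of $M_{1/2}$
has norm at most $C_0$ in $B_{1/2}(p_0)$.
\end{thm}

\subsection*{The examples}

\begin{thm}[Joyce--Lee--Tsui {\cite[Theorems C and D]{JLT}}]\label{jlt}
Suppose that $\phi<\pi$ in \eqref{planes}. There are $a_1,\dots,a_n>0$ for which
the smooth positive functions of $t\in\R$ given by
$$W^2=\frac{e^{t^2}\prod_j(1+a_jt^2)-1}{t^2},\qquad r_j^2=\frac1{a_j}+t^2,\qquad
\sigma_j=\int_{-\infty}^t\frac{\d t}{r_j^2\,W}$$
satisfy $\sigma_j(+\infty)=\phi_j$. The set
$$N=\big\{(\xi_1r_1e^{i\sigma_1},\dots,\xi_nr_ne^{i\sigma_n})\,:\,
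\xi\in S^{n-1},\ t\in\R\big\}$$
is an embedded expander. Its Lagrangian angle is $s=\sum_j\sigma_j+\gamma$, where
$\gamma\in(0,\pi)$ is defined by $\cot\gamma=tW$.
\end{thm}

On $N$ we have $\lambda=\d t/W$, so $\d s/\d t=-1/W$. Hence the mean curvature of
$N$ vanishes nowhere, and $s$ decreases from $\pi$ to $\phi$. From now on we
regard $\sigma_j$, $r_j$ and $\gamma$ as functions of $s\in(\phi,\pi)$, and a
prime denotes $\d/\d s$. Then $\sigma_j$ decreases from $\phi_j$ to $0$. Since
$(r_j^2)'=-2tW=-2\cot\gamma$, we have
\begin{equation}\label{ode}
\sigma_j'=-r_j^{-2},\qquad \sigma_j''=-2(\sigma_j')^2\cot\gamma,\qquad
\sum_j\sigma_j+\gamma=s.
\end{equation}
The substitution $t\mapsto-t$ gives
\begin{equation}\label{symmetry}
\sigma_j(\pi+\phi-s)=\phi_j-\sigma_j(s).
\end{equation}

\section{Decay at infinity}\label{ends}

We need only a little information about the ends. As in \cite{LN}, it comes
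from Gaussian density ratios.

\begin{thm}\label{decay}
There are $R_1>0$ and a function $\delta(r)$ tending to zero as $r\to\infty$,
both depending only on $P_1$ and $P_2$, such that every expander $L$ has the
following properties.
\begin{itemize}
\item[(i)] $L$ is embedded and has bounded second fundamental form.
\item[(ii)] $L$ is the disjoint union of a compact subset of $B_{2R_1}$ and the
graphs $E_1,E_2$ of two maps $g_j:\{q\in P_j:|q|>R_1\}\to P_j^\perp$ with
$$|q|\,|g_j(q)|+|Dg_j(q)|\leq\delta(|q|).$$
\end{itemize}
\end{thm}

\begin{proof}
Let $d_j$ be the distance to $P_j$. By transversality, $\max(d_1,d_2)\geq c|z|$
for some $c>0$. Definition \ref{dfn} gives $\H^n(L\cap B_r)\leq Cr^n$ for
$r\geq1$. We can therefore apply \eqref{huisken} to $L_t=\sqrt{2t}L$ and let the
initial time tend to zero, which gives
\begin{equation}\label{density}
\int_{L_t}\Phi_{p,l}\,\d\H^n\leq e^{-d_1(p)^2/4(t+l)}+e^{-d_2(p)^2/4(t+l)}.
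\end{equation}
Taking $t+l=1/2$ and $l\to0$, we find that the multiplicity of $L$ at $p$ is at
most
\begin{equation}\label{mult}
e^{-d_1(p)^2/2}+e^{-d_2(p)^2/2}.
\end{equation}
This is less than $2$ unless $p=0$. A multiple point at $0$ would force the right
hand side of \eqref{huisken} to vanish for $p=0$ and $t_0=1/2$. Since
$H=z^\perp/2t$ on $L_t$, we would get $z^\perp\equiv0$, contrary to Lemma
\ref{identities}. Thus $L$ is embedded.

All the estimates below depend only on $P_1$ and $P_2$. Let $d=\min(d_1,d_2)$.
For $p\in L$ the quantity \eqref{mult} is at least $1$, so
$e^{-d(p)^2/2}\geq1-e^{-c^2|p|^2/2}$. Hence $|p|\,d(p)\to0$ as $p\to\infty$ in
$L$.

For $t,l<1$ the right hand side of \eqref{density} is at most
$1+e^{-c^2|p|^2/8}$. By Theorem \ref{white}, the second fundamental form of $L$
is bounded by $C_0$ outside a fixed ball. This proves (i).

Let $p\in L$ be far from the origin and close to $P_j$, and let $e\in T_pL$ be a
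unit vector. Taylor's formula along the geodesic of length $h\leq1$ in the
direction $e$ gives
$$d_j(e)\leq \frac2h\sup_{L\cap \overline B_1(p)}d+C_0h.$$
So $T_pL\to P_j$ as $p\to\infty$. For large $R_1$, the part of $L$ which is close
to $P_j$ and lies over $\{q\in P_j:|q|>R_1\}$ thus projects to this set by a
proper local diffeomorphism, that is, by a covering map. The covering has one
sheet because $P_j$ has multiplicity one in Definition \ref{dfn}. This proves
(ii).
\end{proof}

\section{Local uniqueness}\label{local}

We compare Lagrangian angles at the extrema of a generating function. This idea
goes back to the uniqueness theorem of Thomas and Yau \cite{TY}; see \cite{IJO}
for its use with self-expanders.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{decay}, $L$ has a tubular neighbourhood of uniform width. Let
$\Pi$ be the nearest point projection onto $L$, and fix $\eta>0$, small depending
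on $L$.

Take $R_0$ large and $\varepsilon$ small, and let $\tilde L$ be an expander which
is $\varepsilon$-close to $L$ in $B_{R_0}$. Then every $\tilde z\in\tilde L$ is
within $\eta$ of $z=\Pi(\tilde z)$, and $T_{\tilde z}\tilde L$ is within $\eta$
of $T_zL$. In $B_{R_0}$ this holds by hypothesis, and elsewhere it follows from
Theorem \ref{decay}(ii) applied to both $L$ and $\tilde L$. We regard $z$ and
$\tilde z$ as functions on $\tilde L$, so that $|\d z-\d\tilde z|\leq C\eta$, and
we write
$$\tilde z=z+J\xi,\qquad \xi\in T_zL.$$
Since $\tilde L$ is connected, we can choose its Lagrangian angle $\tilde\theta$
so that $|\tilde\theta-\theta(z)|\leq C\eta$ everywhere. Define on $\tilde L$
$$\psi=\tilde\theta-\theta(z)+\omega(z,\tilde z).$$
By Theorem \ref{decay}(ii), both $\tilde\theta-\theta(z)$ and
$|\omega(z,\tilde z)|\leq|z||\xi|$ tend to zero at infinity, and hence so does
$\psi$.

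Using $\d\theta=-\lambda$ on both Lagrangians, we find
\begin{align*}
\d\psi&=-\omega(\tilde z,\d\tilde z)+\omega(z,\d z)+\omega(\d z,\tilde z)
+\omega(z,\d\tilde z)\\
&=\omega(z-\tilde z,\d z+\d\tilde z)=\langle\xi,\d z+\d\tilde z\rangle.
\end{align*}
As $\eta$ is small, the critical points of $\psi$ are exactly the zeros of $\xi$.
Near such a point we use $\Pi$ to identify $\tilde L$ with $L$. At the point
itself $\d\tilde z=I+JM$, where $M=\nabla\xi$ is symmetric because $\tilde L$ is
Lagrangian. If $\mu_1,\dots,\mu_n$ are the eigenvalues of $M$, then at this point
$$\nabla^2\psi=2M\qquad\text{and}\qquad
\psi=\tilde\theta-\theta=\sum_j\arctan\mu_j.$$
So $\psi\leq0$ at any maximum and $\psi\geq0$ at any minimum. Since $\psi$ tends
to zero at infinity, $\psi\equiv0$, and therefore $\xi\equiv0$. Thus $\tilde L$
is an open and closed subset of $L$, and $\tilde L=L$.
\end{proof}

\section{The Lagrangian angle}\label{angle}

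Let $L$ be an expander. By Theorem \ref{decay}, $\theta$ has a limit $\theta_j$
along $E_j$, which is the angle of $P_j$ modulo $\pi$. By Lemma
\ref{identities}, $\theta$ is not constant and $\D\theta=0$. The strong maximum
principle then shows that $\theta_1\neq\theta_2$ and that $\theta$ lies strictly
between these two values.

We label the planes so that $\theta_1>\theta_2$ and then choose coordinates as in
\eqref{planes}. After adding a multiple of $\pi$ to $\theta$, we have
\begin{equation}\label{normal}
\theta_2<\theta<\theta_1,\qquad \theta_1=\pi,\qquad \theta_2=\phi-k\pi
\quad\text{for some }k\in\Z.
\end{equation}

\begin{thm}\label{index}
If $n=2$ then $k=0$.
\end{thm}

\begin{proof}
{\bf First step:} We show that $\theta_1-\theta_2\leq\pi$. If not, Sard's theorem
provides regular values $c$ and $c+\pi$ of $\theta$ in $(\theta_2,\theta_1)$. The
domain $U=\{c\leq\theta\leq c+\pi\}$ is compact and has nonempty interior. Lemma
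\ref{identities} gives
$$\Div\big(\sin(\theta-c)\,z^\top+\cos(\theta-c)\,\nabla\theta\big)
=n\sin(\theta-c).$$
(This is the identity $\d(\iota_z\Omega)=n\Omega$, which is also integrated in
\cite{Lee,LW}.) The outward component of the vector field is $-|\nabla\theta|$
both on $\{\theta=c\}$ and on $\{\theta=c+\pi\}$. Hence
$$0<n\int_U\sin(\theta-c)\,\d\H^n=-\int_{\partial U}|\nabla\theta|\,\d\H^{n-1}<0,$$
which is absurd.

So $0\leq\phi-k\pi<\pi$. Since $0<\phi<2\pi$, we conclude that $k$ is $0$ or $1$.

\medskip
\noindent{\bf Second step:} We show that $k$ is even, by the classical comparison
of the self-intersection number of a Lagrangian surface with its Euler
characteristic (compare \cite{Chantraine}).

Orient $\C^2$ by the basis $(e_1,e_2,Je_1,Je_2)$, where $e_1,e_2$ is the standard
basis of $\R^2$. Two transverse oriented Lagrangian planes with bases $(a_1,a_2)$
and $(b_1,b_2)$ then meet with the sign of $\det\big(\omega(a_j,b_l)\big)$. By
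\eqref{normal}, the orientation of $L$ induces on $P_1$ and $P_2$ the
orientations of the bases $(-e_1,e_2)$ and
$((-1)^ke^{i\phi_1}e_1,e^{i\phi_2}e_2)$. Hence
$$P_1\cdot P_2=P_2\cdot P_1=(-1)^{k+1}.$$

Choose $\bfv\notin P_1\cup P_2$ so that $\ell=-\langle J\bfv,z\rangle$ is a Morse
function on $L$. Note that $\bfv^\perp=J\nabla\ell$. Far from the origin, chords
of $L$ of bounded length are almost parallel to $P_1$ or $P_2$, and so are not
parallel to $\bfv$. Thus $L\cap(L+s\bfv)$ stays in a compact set while $s>0$
stays bounded. The intersection number $I=L\cdot(L+s\bfv)$ is therefore defined
and independent of $s>0$. We compute it in two ways.

As $s\to\infty$, the surface $s^{-1}L$ tends to $P_1\cup P_2$ in Hausdorff
distance, and in $C^1$ away from the origin. The sets $P_1\cup P_2$ and
$(P_1\cup P_2)+\bfv$ meet only at the two points $P_1\cap(P_2+\bfv)$ and
$P_2\cap(P_1+\bfv)$, neither of which is $0$ or $\bfv$. So $I=2(-1)^{k+1}$.

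As $s\to0$, over any compact subset of $L$ the surface $L+s\bfv$ is the normal
graph of a section $sJ\nabla\ell+O(s^2)$. Since $L$ is embedded, $I$ is the sum of
the signs of $\det\nabla^2\ell$ at the critical points of $\ell$, that is, the
sum of the indices of $\nabla\ell$. Add a point to each end of $L$ to obtain a
closed connected surface $\overline L$. On each end $\nabla\ell$ tends to a
nonzero constant vector, so it has index $2$ at each added point. The
Poincar\'e--Hopf theorem gives $I=\chi(\overline L)-4\leq-2$.

Comparing the two values of $I$, we see that $k$ is even.
\end{proof}

\section{Uniqueness theorem}\label{global}

The following result holds in every dimension.

\begin{thm}\label{rigidity}
Let $L\subset\C^n$ be an expander, normalized as in \eqref{normal}. If $k=0$,
then $\phi<\pi$ and $L$ is the expander $N$ of Theorem \ref{jlt}.
\end{thm}

\subsection*{A trace inequality}

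Let $K$ be a real symmetric $n\times n$ matrix. Write its eigenvalues as
$\cot\alpha_j$ with $0<\alpha_j<\pi$, and set
$$\alpha(K)=\sum_j\alpha_j,\qquad
Q_K(z)=\langle x,y\rangle-\langle Ky,y\rangle.$$
Thus $\alpha(K)$ is a continuous choice of argument for $\det(K+iI)$. For a plane
$T$, let $\tr_TQ_K$ be the sum of the values of $Q_K$ on an orthonormal basis of
$T$.

The next lemma is a case of \cite[Lemma 3.1]{LW}, and we include its proof,
which follows the same lines.

\begin{lem}\label{trace}
If $T$ is a Lagrangian plane with angle $\theta$ modulo $\pi$, and
$\alpha(K)\leq\theta<\pi$, then $\tr_TQ_K\leq0$.
\end{lem}

\begin{proof}
Using an orthonormal basis $e^{i\beta_j}f_j$ of $T$ as in Section \ref{basic},
we have
$$\tr_TQ_K=\sum_j\big(\sin\beta_j\cos\beta_j-\langle Kf_j,f_j\rangle
\sin^2\beta_j\big).$$
The vector with entries $\langle Kf_j,f_j\rangle$ is the image of the vector of
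eigenvalues of $K$ under a doubly stochastic matrix. By Birkhoff's theorem such a
matrix is a convex combination of permutation matrices. So, after reordering the
$\alpha_j$,
$$\tr_TQ_K\leq\sum_jh(\alpha_j,\beta_j),$$
where
$$h(\alpha,\beta)=\sin\beta\cos\beta-\cot\alpha\sin^2\beta
=\frac{\sin\beta\,\sin(\alpha-\beta)}{\sin\alpha}.$$

We claim that $h$ is subadditive. Let $\alpha=\alpha_1+\alpha_2<\pi$ and
$\beta=\beta_1+\beta_2$. Put $c_j=\cot\alpha_j$ and $s_j=\sin\beta_j$, and note
that $c_1+c_2>0$. The addition formulae give
\begin{gather*}
\cot\alpha=\frac{c_1c_2-1}{c_1+c_2},\qquad
\sin^2\beta=s_1^2+s_2^2+2s_1s_2\cos\beta,\\
\sin2\beta_1+\sin2\beta_2-\sin2\beta=4s_1s_2\sin\beta.
\end{gather*}
Substituting these, we obtain
\begin{align*}
(c_1&+c_2)\big(h(\alpha,\beta)-h(\alpha_1,\beta_1)-h(\alpha_2,\beta_2)\big)\\
&=(1+c_1^2)s_1^2+(1+c_2^2)s_2^2
-2s_1s_2\big((c_1c_2-1)\cos\beta+(c_1+c_2)\sin\beta\big)\\
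&=\big|s_1(c_1+i)-s_2(c_2-i)e^{i\beta}\big|^2\geq0,
\end{align*}
which proves the claim. By induction, and because $h$ has period $\pi$ in its
second variable, $\tr_TQ_K\leq h(\alpha(K),\theta)\leq0$.
\end{proof}

\subsection*{The supersolution}

Suppose from now on that $k=0$. Then $\phi<\theta<\pi$ on $L$, so Theorem
\ref{jlt} applies and the functions $\sigma_j(\theta)$ are defined on $L$.

\begin{prop}\label{barrier}
On $L$ we have $\sum_jy_j\big(x_j-y_j\cot\sigma_j(\theta)\big)\geq0$.
\end{prop}

\begin{proof}
Let $m_j=\cot\sigma_j$ and $\mu_j=2(\sigma_j')^2/\sin^2\sigma_j>0$. By
\eqref{ode},
\begin{equation}\label{m}
m_j''=\mu_j(m_j+\cot\gamma),\qquad \frac{2(m_j')^2}{m_j+i}=\mu_j(m_j-i).
\end{equation}
In particular $m_j''>0$, because $\sigma_j+\gamma<\pi$.

The functions $m_j(s)$ blow up as $s\to\pi$. To avoid this we fix $0<\kappa<1$
and set
$$\tau=\phi+\kappa(\theta-\phi),\qquad
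w=\sum_jy_j\big(x_j-m_j(\tau)y_j\big).$$
Then $\phi<\tau<\theta$, $\D\tau=0$, and each $m_j(\tau)$ is bounded on $L$. It is
enough to show that $w\geq0$, for we can then let $\kappa\to1$. In the rest of
the proof $\sigma_j$, $\gamma$, $\mu_j$, $m_j$ and their derivatives are
evaluated at $\tau$.

\medskip
\noindent{\bf First step:} We show that $\D w\leq2w$ at every point where
$y\neq0$. Set
$$b_j=m_j'y_j,\qquad X=\sum_jb_j\nabla y_j,\qquad S=\sum_jm_j''y_j^2>0.$$
Since $\D x_j=x_j$, $\D y_j=y_j$ and $\D\tau=0$, we have
\begin{align*}
\D w-2w&=2\sum_j\big(\langle\nabla x_j,\nabla y_j\rangle-m_j|\nabla y_j|^2\big)
-4\langle X,\nabla\tau\rangle-S|\nabla\tau|^2\\
&\leq2\sum_j\big(\langle\nabla x_j,\nabla y_j\rangle-m_j|\nabla y_j|^2\big)
+\frac4S|X|^2\\
&=2\tr_{TL}Q_{K_1},
\end{align*}
where for $0\leq t\leq1$ we define
$$K_t=\diag(m_1,\dots,m_n)-\frac{2t}S\,bb^T.$$
The formula for the determinant of a rank one perturbation gives
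$$\det(K_t+iI)=(1-t+t\zeta)\prod_j(m_j+i),$$
where, by \eqref{m},
$$\zeta=\frac1S\sum_j\Big(m_j''-\frac{2(m_j')^2}{m_j+i}\Big)y_j^2
=\frac{\cot\gamma+i}S\sum_j\mu_jy_j^2.$$
So $\zeta$ has argument $\gamma\in(0,\pi)$, and the argument of $1-t+t\zeta$ goes
from $0$ to $\gamma$. As $\alpha(K_0)=\sum_j\sigma_j$, it follows from \eqref{ode}
that
$$\alpha(K_1)=\sum_j\sigma_j+\gamma=\tau<\theta<\pi.$$
Lemma \ref{trace} now gives $\D w\leq2w$.

\medskip
\noindent{\bf Second step:} We apply the maximum principle. Along $E_1$ we have
$y\to0$ and the $m_j$ are bounded. Along $E_2$ we have $m_j\to\cot\phi_j$ and
$x_j-y_j\cot\phi_j\to0$. Hence $w=o(|z|^2)$, and for each $\varepsilon>0$ the
function
$$w_\varepsilon=w+\varepsilon(|z|^2+n)$$
is positive outside a compact set. If it were negative somewhere, it would attain
a negative minimum. At that point $w<0$, so $y\neq0$. The first step and Lemma
\ref{identities} would then give $0\leq\D w_\varepsilon\leq2w_\varepsilon<0$.
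Thus $w_\varepsilon\geq0$ for every $\varepsilon>0$, and so $w\geq0$.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Write $\sigma_j=\sigma_j(\theta)$, and define real functions $u_j,v_j$ on $L$ by
$$z_j=e^{i\sigma_j}(v_j+iu_j).$$
Then $x_j-y_j\cot\sigma_j=-u_j/\sin\sigma_j$ and
$y_j/\sin\sigma_j=v_j+u_j\cot\sigma_j$. So Proposition \ref{barrier} says that
\begin{equation}\label{one}
\sum_j\big(u_jv_j+u_j^2\cot\sigma_j\big)\leq0.
\end{equation}

The reflection $z\mapsto(e^{i\phi_1}\bar z_1,\dots,e^{i\phi_n}\bar z_n)$ is an
anti-symplectic isometry which exchanges $P_1$ and $P_2$. It takes $L$ to an
expander with Lagrangian angle $\pi+\phi-\theta$, which again satisfies
\eqref{normal} with $k=0$. By \eqref{symmetry}, the reflection replaces
$(\sigma_j,v_j,u_j)$ by $(\phi_j-\sigma_j,v_j,-u_j)$. Inequality \eqref{one} for
the reflected expander is therefore
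\begin{equation}\label{two}
\sum_j\big(-u_jv_j+u_j^2\cot(\phi_j-\sigma_j)\big)\leq0.
\end{equation}
Adding \eqref{one} and \eqref{two}, we obtain
$$\sum_j\frac{\sin\phi_j}{\sin\sigma_j\,\sin(\phi_j-\sigma_j)}\,u_j^2\leq0.$$
Since $0<\sigma_j<\phi_j<\pi$, every $u_j$ vanishes.

Thus $z_j=v_je^{i\sigma_j(\theta)}$ on $L$. By Lemma \ref{identities} and
\eqref{ode},
$$\d\theta=-\lambda=-\sum_jv_j^2\,\sigma_j'(\theta)\,\d\theta
=\sum_j\frac{v_j^2}{r_j(\theta)^2}\,\d\theta.$$
On the nonempty open set $U=\{\d\theta\neq0\}\subset L$ we get
$\sum_jv_j^2/r_j^2=1$, so $U$ is an open subset of $N$. On $U$ the function
$|\d\theta|=|H|$ then equals the norm of the mean curvature of $N$, which is
continuous and positive on the closed set $N$. Hence $U$ is also closed in $L$,
and $U=L$. So $L$ is an open and closed subset of the connected manifold $N$,
and $L=N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
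Let $L\subset\C^2$ be an expander, and label the planes as in \eqref{normal}.
Theorem \ref{index} gives $k=0$, so Theorem \ref{rigidity} gives $\phi<\pi$ and
$L=N$. Exchanging the planes replaces $\phi$ by $2\pi-\phi$, so only one
labelling has $\phi<\pi$. Every expander therefore induces the same labelling.
We may then use the same coordinates \eqref{planes} for all of them, and they
all coincide with $N$.
\end{proof}

\end{document}
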